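# Fast Ensemble Smoothing with Localization in Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ensemble smoothers correct past states with later observations. Ravela and McLaughlin showed that this can be done at a cost per step that does not depend on the lag, provided that every observation in the lag window acts with full weight. Their algorithms cease to apply when the weight is tapered with lag to suppress unreliable covariances.

We remove this restriction. For every nonincreasing taper, the smoother can be computed to accuracy $\varepsilon$ at a cost per step that is independent of the lag, the interval length and the time scale of the taper. With $N$ ensemble members, each step takes one ensemble update and $O(\log^2(2/\varepsilon))$ products of $N\times N$ matrices for the Gaspari–Cohn, exponential and Gaussian tapers. An arbitrary nonincreasing taper takes $O(\varepsilon^{-1}\log(2/\varepsilon))$ products. The guarantee is deterministic for symmetric square root filters and holds in mean square for the perturbed-observation filter. It assumes nothing about the dynamics, and no transform is inverted. Without a taper the method is exact.

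## 1. Introduction

Reanalyses of the ocean, atmosphere and land surface estimate past states from observations taken both before and after them. A *fixed-interval* smoother uses the whole record, and a *fixed-lag* smoother uses the next $L$ steps. In the ensemble Kalman smoother (Evensen and van Leeuwen, 2000; Evensen, 2003), each new observation multiplies the stored ensembles by an $N\times N$ transform. The direct implementation therefore costs $L$ ensemble updates per step.

Ravela and McLaughlin (2007) reorganized these multiplications. Their FBF algorithm is linear in the interval length, and their FIFO-lag algorithm is independent of the lag. Both require an observation to apply the *same* transform to every past state in its window. FIFO-lag also inverts the transforms.

The first requirement conflicts with localization in time. Sampling error and nonlinearity limit the usefulness of ensemble covariances (Khare et al., 2008; Nerger et al., 2014), and regularized smoothers reduce the covariances between distant times to zero (Katzfuss et al., 2020). If the covariance at lag $\ell$ is multiplied by a taper $\gamma(\ell)$, every past state receives a different transform. The products for neighboring analysis times then need not have any factor in common. To our knowledge, all existing implementations of this smoother have a cost proportional to the lag.

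Other fast methods address different problems. The ensemble Rauch–Tung–Striebel recursion reproduces the untapered smoother (Raanes, 2016). Dong et al. (2021, 2023) obtain a cheap recursion with exponential decay, but they replace the ensemble's cross-time covariances by decayed filter covariances, which changes the estimator. Unweighted sliding products can be computed without inverses in three multiplications per step (van Herk, 1992; Gil and Werman, 1993; Tangwongsan et al., 2021; Maslen and Rockmore, 2025). Weighted sliding *sums* can be computed quickly by approximating the kernel (Schädle et al., 2006; Dölz et al., 2021), or by merging terms of similar weight (Cohen and Strauss, 2006). Interpolation of ensemble transforms in space was introduced by Yang et al. (2009).

We borrow the sliding product, interpolation and merging from these works. The new difficulty is that a tapered smoother is an ordered product of many noncommuting factors, so the estimates for sums do not apply. We show that this product remains a contraction for *complex* weights in a disc, however many factors it has. It can therefore be interpolated in the analysis time with a number of nodes that does not depend on the lag. A second contraction estimate allows weakly weighted observations to be merged, which makes the cost of the taper's tail a convergent series.

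Section 2 formulates the problem and Section 3 proves the contraction estimates. Sections 4 and 5 treat fixed-lag and fixed-interval smoothing. Section 6 compares costs, Section 7 gives extensions, and Section 8 concludes. All results are for exact arithmetic, and no numerical experiments are reported.

## 2. Formulation of the Tapered Smoothing Problem

At steps $j=1,\dots,R$ a filter converts an $n\times N$ forecast ensemble into an analysis ensemble. In the notation of Evensen (2003),

$$A_j^a=A_j^f\,X5_j,\qquad X5_j=I+X4_j .$$

We set $X4_j=0$ when there is no observation and when $j>R$. A *taper* is a nonincreasing sequence $1\ge\gamma(1)\ge\dots\ge\gamma(L)>0$. The tapered smoother is

$$A_t^s=A_t^a\,X6_t,\qquad X6_t=\prod_{j=t+1}^{t+L}\bigl(I+\gamma(j-t)\,X4_j\bigr),\tag{1}$$

where indices in products increase from left to right. Each increment at lag $\ell$ is thus scaled by $\gamma(\ell)$. Ravela and McLaughlin treat $\gamma\equiv1$.

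Let $\mathbf 1$ be the column of ones. Write a row of an ensemble as $\mu\mathbf 1^T+\sqrt{N-1}\,a$ with $a\mathbf 1=0$. Then $\mu$ is its mean and the Euclidean norm $|a|$ is its spread. The transforms have the form

$$X4_j=Z_j+\frac{w_j\mathbf 1^T}{\sqrt{N-1}},\qquad Z_j\mathbf 1=0,\quad \mathbf 1^TZ_j=0,\quad\mathbf 1^Tw_j=0,$$

so $X4_j$ maps $(a,\mu)$ to $(aZ_j,\,aw_j)$.

Let $\mathcal F_j$ be the information available after step $j$. Let $\mathcal F_j^-$, with $\mathcal F_{j-1}\subset\mathcal F_j^-\subset\mathcal F_j$, be the information available just before any observation perturbations are drawn. We make one assumption, in which $\preceq$ is the positive semidefinite order.

**Assumption H.** There are $\mathcal F_j^-$-measurable symmetric matrices $G_j$ and numbers $d_j\ge0$ such that

$$\mathbb E[Z_j\mid\mathcal F_j^-]=-G_j,\qquad \mathbb E[Z_jZ_j^T\mid\mathcal F_j^-]\preceq G_j,\qquad w_jw_j^T\preceq d_j^2G_j .\tag{2}$$

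Jensen's inequality gives $G_j^2\preceq G_j$, and hence $0\preceq G_j\preceq I$.

The standard filters satisfy H. Whiten the observations. Let $Y$ be the matrix of predicted observation anomalies divided by $\sqrt{N-1}$, and let $v$ be the innovation. Put

$$K=Y^T(I+YY^T)^{-1},\qquad w=Kv,\qquad \chi^2=v^T(I+YY^T)^{-1}v .$$

The Cauchy–Schwarz inequality gives $ww^T\preceq\chi^2KY$.

* *Perturbed observations.* Here $Z=K(\Xi-Y)$, where the centered, scaled perturbations satisfy $\mathbb E\,\Xi=0$ and $\mathbb E\,\Xi\Xi^T=I$. Thus $\mathbb E Z=-KY$ and $\mathbb E ZZ^T=K(I+YY^T)K^T=KY$. Take $G=KY$ and $d^2=\chi^2$.
* *Symmetric square root* (Bishop et al., 2001; Hunt et al., 2007). Here $Z=-G$ with $G=I-(I+Y^TY)^{-1/2}$. We have $G^2\preceq G$ and $KY=2G-G^2\preceq2G$. Take $d^2=2\chi^2$.

In the second case we may condition on the entire run, so every expectation below can be deleted. Neither verification uses linearity of the model or of the observation operator.

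## 3. Products of Tapered Transforms

### 3.1 The error norm

Fix an analysis time $t$, and take all expectations conditionally on $\mathcal F_t$. *Level* $k\ge0$ of the taper is the interval of lags with $2^{-k-1}<\gamma(\ell)\le2^{-k}$. Put $\omega_j=2^{-k}$ when $j-t$ is in level $k$, and define

$$\Lambda_j=1+3\sum_{t<i\le j}\omega_id_i^2,\qquad D_t^2=\sum_{j=t+1}^{t+L}\gamma(j-t)\,d_j^2 .$$

Then $\Lambda_{t+L}\le1+6D_t^2$.

Let $H_j$ be the Hilbert space of complex, $\mathcal F_j$-measurable rows $x=(a,\mu)$ with finite norm

$$\|x\|_j^2=\mathbb E\bigl[\,|a|^2+|\mu|^2/\Lambda_j\bigr].$$

A matrix built from steps $i+1,\dots,j$ acts by right multiplication as an operator from $H_i$ to $H_j$. Its norm always means this operator norm. A *contraction* has norm at most one. The identity is a contraction because $\Lambda_j$ is nondecreasing.

Write $[a]_j=(\mathbb E\,aG_ja^*)^{1/2}$, a seminorm bounded by $(\mathbb E|a|^2)^{1/2}$. For $\mathcal F_{j-1}$-measurable $a$ and $a'$, assumption H gives

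$$\mathbb E\,aZ_ja'^*=-\mathbb E\,aG_ja'^*,\qquad \mathbb E|aZ_j|^2\le[a]_j^2 .\tag{3}$$

A *group* is a set of consecutive steps $J=\{i+1,\dots,i+b\}$ with a common value $\omega_j=\omega$. Let $a_j$ be $\mathcal F_{j-1}$-measurable for $j\in J$, and let $z\in\mathbb C$. Then

$$\mathbb E\,\frac{\bigl|\mu+z\sum_{j\in J}a_jw_j\bigr|^2}{\Lambda_{i+b}}\le \mathbb E\,\frac{|\mu|^2}{\Lambda_i}+\frac{|z|^2}{3\omega}\sum_{j\in J}[a_j]_j^2 .\tag{4}$$

To see this, use $|a_jw_j|\le d_j(a_jG_ja_j^*)^{1/2}$ and apply Cauchy–Schwarz with the weights $\Lambda_i$ and $3\omega d_j^2$, whose sum is $\Lambda_{i+b}$.

Taking $b=1$, $\mu=0$ and $z=1$ in (4), and using (3), gives

$$\|X4_j\|^2\le1+\frac1{3\omega_j}\le\frac4{3\omega_j}.\tag{5}$$

### 3.2 Complex weights

Let $\Omega=\{z:|z-\tfrac34|\le\tfrac34\}$. This disc contains $[0,1]$ and the disc $|z-1|\le\frac12$. Moreover, $\gamma\Omega\subset\omega\Omega$ for $0\le\gamma\le\omega$.

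**Lemma 1.** *Let $J$ be a group of $b$ steps with $b\omega\le1$. For every $z\in\omega\Omega$, the matrix $I+z\sum_{j\in J}X4_j$ is a contraction.*

*Proof.* Let $x=(a,\mu)\in H_i$ and $Q=\sum_J[a]_j^2$. By (3) and Cauchy–Schwarz,

$$\mathbb E\Bigl|a+z\sum_JaZ_j\Bigr|^2\le\mathbb E|a|^2-2Q\operatorname{Re}z+|z|^2bQ .$$

Add (4) with $a_j=a$. The squared norm of the image exceeds $\|x\|_i^2$ by at most

$$Q\Bigl(|z|^2\bigl(b+\tfrac1{3\omega}\bigr)-2\operatorname{Re}z\Bigr)\le Q\Bigl(\tfrac4{3\omega}|z|^2-2\operatorname{Re}z\Bigr).$$

The last bracket is nonpositive exactly on $\omega\Omega$. ∎

The case $b=1$ always applies. A product of single factors with weights in $\omega_j\Omega$ is therefore a contraction, whatever its length. The next lemma turns such bounds into error estimates.

**Lemma 2.** *Let $f(\theta)$ be an operator polynomial that is a contraction for $|\theta|\le1/\delta$, where $0<\delta\le1$. Then $\|f(1)-f(0)\|\le2\delta$.*

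*Proof.* For unit vectors $x$ and $y$, the function $\langle x(f(\theta)-f(0)),y\rangle$ vanishes at zero and is bounded by 2 on this disc. Apply the Schwarz lemma. ∎

### 3.3 Merging weak updates

For a group $J$ and a real weight $\gamma\in[0,\omega]$, define

$$h_J(\theta)=I+\gamma\sum_{j\in J}\Bigl[\prod_{i'\in J,\ i'<j}(I+\theta\gamma X4_{i'})\Bigr]X4_j .$$

By telescoping,

$$h_J(1)=\prod_{j\in J}(I+\gamma X4_j),\qquad h_J(0)=I+\gamma\sum_{j\in J}X4_j .\tag{6}$$

**Lemma 3.** *If $b\omega\le\frac15$ and $|\theta|\,b\omega\le\frac15$, then $h_J(\theta)$ is a contraction.*

*Proof.* Let $x=(a,\mu)\in H_i$. Let $a_j$ be the anomaly part of $x$ multiplied by the bracketed product. It is $\mathcal F_{j-1}$-measurable, and

$$a_j=a+r_j,\qquad r_j=\theta\gamma\sum_{i'\in J,\ i'<j}a_{i'}Z_{i'} .$$

Put

$$Q=\sum_J[a]_j^2,\qquad U^2=\sum_J[a_j]_j^2,\qquad \nu=\max_J(\mathbb E|r_j|^2)^{1/2}.$$

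The triangle inequality gives $U\le\sqrt Q+\sqrt b\,\nu$. By (3), $\nu\le|\theta|\gamma\sqrt b\,U$, so $\sqrt b\,\nu\le U/5$. Hence

$$U\le\tfrac54\sqrt Q,\qquad\sqrt b\,\nu\le\tfrac14\sqrt Q .$$

The image of $x$ is $\bigl(a+\gamma\sum a_jZ_j,\ \mu+\gamma\sum a_jw_j\bigr)$. By (3), the cross term in its anomaly part satisfies

$$\operatorname{Re}\sum_J\mathbb E\,a_jZ_ja^*\le-Q+\nu\sum_J[a]_j\le-Q+\nu\sqrt{bQ}\le-\tfrac34Q .$$

Also $\mathbb E|\sum a_jZ_j|^2\le bU^2$. Adding (4), the squared norm increases by at most

$$-\tfrac32\gamma Q+\gamma^2bU^2+\frac{\gamma^2U^2}{3\omega}\le\gamma Q\Bigl(-\tfrac32+\tfrac{25}{16}\bigl(\tfrac15+\tfrac13\bigr)\Bigr)\le0 .\qquad∎$$

## 4. Fixed Lag Smoothing

### 4.1 The V1-lag and FIFO-lag algorithms

The direct algorithm, called V1-lag by Ravela and McLaughlin, applies the factors of (1) one at a time. It accepts any taper and uses $L$ multiplications per step. FIFO-lag requires $\gamma\equiv1$ and uses

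$$X6_t=X5_t^{-1}\,X6_{t-1}\,X5_{t+L}.\tag{7}$$

Even without a taper, (7) can amplify perturbations exponentially. Consider the scalar model $x_{j+1}=\alpha x_j$ with $\alpha>1$, observed with unit error variance. The square root filter has a steady state with forecast variance $\alpha^2-1$. If the column $q$ is the direction of its anomalies, then $X5_jq=q/\alpha$ and $\mathbf 1^TX5_j=\mathbf 1^T$. A perturbation $q\mathbf 1^T$ of $X6$, which shifts the smoothed mean, is therefore multiplied by $\alpha$ at every step, for any lag.

### 4.2 The PANEL algorithm

A *panel* is an interval of integer lags $\ell_0<\ell\le\ell_1$, of width $W=\ell_1-\ell_0$. Choose a block length $B\le W$. Suppose that there is an analytic function $g$, real on the real axis, such that for every lag $\ell$ in the panel

$$g(\ell)=\gamma(\ell),\qquad|g(z)-\gamma(\ell)|\le\tfrac12\gamma(\ell)\quad\text{for }|z-\ell|\le2(B-1).\tag{8}$$

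Divide the analysis times into blocks $t_0\le t<t_0+B$, and put $c=t_0+\ell_1$. Introduce a continuous variable $s$ that replaces $t$ *in the weights only*:

$$S_t(s)=\prod_{j=t+\ell_0+1}^{c}\bigl(I+g(j-s)X4_j\bigr),\qquad P_t(s)=\prod_{j=c+1}^{t+\ell_1}\bigl(I+g(j-s)X4_j\bigr).$$

The panel's part of (1) is $S_t(t)P_t(t)$. For fixed $s$, neighboring analysis times share their factors again. One backward sweep of $W$ multiplications gives all the $S_t(s)$ in the block, and each new $P_t(s)$ takes one multiplication.

PANEL performs these sweeps at $p$ Chebyshev points $s_1,\dots,s_p$ of $[t_0,t_0+B-1]$. With Lagrange polynomials $e_1,\dots,e_p$, it returns

$$\Bigl(\sum_ie_i(t)S_t(s_i)\Bigr)\Bigl(\sum_ie_i(t)P_t(s_i)\Bigr).\tag{9}$$

If $B\le p$, the $B$ analysis times themselves serve as nodes, and (9) is exact. Only steps up to $t+\ell_1$ are needed. Pseudocode is given in Appendix A.

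**Proposition 1.** *PANEL uses at most $p(W+B)/B+1$ matrix products per step, averaged over a block. Under H and (8), for $p\ge2$, each factor in (9) is within $5\rho^{-p}$ of the contraction $S_t(t)$ or $P_t(t)$, where $\rho=3+2\sqrt2$. If $g$ is constant, (9) is exact with $p=1$ for arbitrary transforms.*

*Proof.* The count and the last assertion follow from the construction. For the error we may assume $B>p$.

Consider the ellipse with foci $t_0$ and $t_0+B-1$ and semimajor axis $\frac32(B-1)$. It is the Bernstein ellipse of parameter $\rho$ for this interval, since $(\rho+\rho^{-1})/2=3$. Inside it, $|s-t|\le2(B-1)$. By (8), every weight $g(j-s)$ lies in $\gamma(j-t)\Omega\subset\omega_j\Omega$. Lemma 1 shows that $S_t(s)$ and $P_t(s)$ are analytic and contractive there.

A scalar function that is analytic and bounded by one in this ellipse differs on the interval from its interpolant at $p$ Chebyshev points by at most $4\rho^{1-p}/(\rho-1)$ (Trefethen, 2013, Theorem 8.2). This is less than $5\rho^{-p}$. Apply the bound to $\langle xS_t(s),y\rangle$ and $\langle xP_t(s),y\rangle$ for unit $x$ and $y$. ∎

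For $\gamma\equiv1$, take $B=W=L$ and $p=1$. PANEL is then the known three-multiplication sliding product cited in Section 1.

For $\gamma(\ell)=e^{-\ell/\tau}$ with $\tau\ge1$ and $L=\lfloor5\tau\rfloor$, take one panel, $B=\lfloor\tau/5\rfloor+1$ and $p=4$. Condition (8) holds because $e^{0.4}-1<\frac12$. The error is at most $(1+5\rho^{-4})^2-1<0.01$. The cost is at most 105 products per step, however large $\tau$ is.

### 4.3 The MERGE-lag algorithm

One panel does not suffice in general. Near the end of a compactly supported taper, (8) forces short blocks, and the number of levels grows with $L$. We therefore use several panels and run the weak ones at coarser time resolution.

Call a taper *$\kappa$-regular* if each level splits into at most $\kappa$ panels that satisfy (8) with $B=W$.

**Lemma 4.** *Let $\gamma(\ell)=\varphi(\ell/\tau)$. In each of the following cases, $\gamma$ is $\kappa$-regular with $\kappa$ independent of $\tau$ and $L$:*

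*(a) $\varphi(x)=e^{-x}$;*

*(b) $\varphi(x)=e^{-x^2}$;*

*(c) $\varphi:[0,x_0)\to(0,1]$ is nonincreasing and has finitely many pieces, each extending analytically to a neighborhood of its closed interval.*

Case (c) includes the function of Gaspari and Cohn (1999) and all nonincreasing piecewise polynomial tapers of fixed shape.

*Proof.* Suppose that an interval of length at most $r/2$ lies in one level and one analytic piece. Suppose also that $|\varphi(z)/\varphi(x)-1|\le\frac12$ whenever $x$ is in the interval and $|z-x|\le r$. Its lags form a panel with $2(W-1)\le\tau r$, so (8) holds. It remains to count such intervals.

(a) Each level has length $\log2$, and $r=0.4$ is allowed. Thus $\kappa=4$ suffices.

(b) Level $k$ lies in $x<\sqrt{k+1}$ and has length at most $1/\sqrt{k+1}$. For $r=1/(6\sqrt{k+1})$ we have $|z^2-x^2|\le\frac13+\frac1{36}<0.4$. Thus $\kappa=12$ suffices.

(c) On any interval where $\varphi$ is bounded below, compactness gives a fixed $r$ and a bounded number of subintervals. This settles the case in which the last piece does not vanish at $x_0$. Otherwise $\varphi(z)=(x_0-z)^\beta\psi(z)$ near $x_0$, with an integer $\beta\ge1$ and $\psi(x_0)\ne0$. In a fixed neighborhood of $x_0$, we may take $r$ to be a small fixed multiple of $x_0-x$. Within one level, $x_0-x$ varies there by a bounded factor. Each level therefore needs a bounded number of subintervals. ∎

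Given a $\kappa$-regular taper and $0<\varepsilon\le1$, set

$$k_0=\Bigl\lceil2\log_2\frac{40\kappa}{\varepsilon}\Bigr\rceil,\qquad p=\Bigl\lceil\log_\rho\frac{40\kappa(k_0+5)}{\varepsilon}\Bigr\rceil .\tag{10}$$

A panel in level $k$ is given a group size and a number of nodes

$$b=2^{\max(0,\lfloor(k-k_0)/4\rfloor)},\qquad p_b=p+\log_2b .$$

Let $\lambda_0$ be the least multiple of $b$ that is at least $\ell_0+b-1$. Let $\lambda_1$ be the greatest multiple of $b$ that is at most $\ell_1$. If $\lambda_0\ge\lambda_1$, discard the panel. Otherwise put $u=b\lfloor t/b\rfloor$ and replace the panel's part of (1) by

$$\prod_{u+\lambda_0<ib\le u+\lambda_1}\bigl(I+\gamma(ib-u)V_i\bigr),\qquad V_i=\sum_{(i-1)b<j\le ib}X4_j .\tag{11}$$

For $b=1$ nothing has changed. For $b>1$, (11) uses only steps in $(t+\ell_0,t+\ell_1]$, and it changes only once every $b$ steps.

Expression (11) is itself a panel product, for the sequence $V_i$, the time $u/b$ and the function $z\mapsto g(bz)$. We evaluate it by PANEL with $p_b$ nodes and block length equal to its width $(\lambda_1-\lambda_0)/b$. Condition (8) carries over to these units.

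Number the retained panels by increasing lag, and call their outputs $M_1,M_2,\dots$. Keep the products $\Pi_r=M_r\Pi_{r+1}$. The group sizes $b_r$ are nondecreasing powers of two, so $\Pi_r$ needs recomputing only when $b_r$ divides $t$. The output is $A_t^a\Pi_1$. We call this algorithm MERGE-lag (Appendix B).

**Theorem 1.** *Assume H, and let the taper be $\kappa$-regular. MERGE-lag issues the estimate for time $t$ as soon as step $t+L$ has been filtered. It inverts no transform and stores $O(L)$ matrices of size $N\times N$ besides the lagged ensembles. Its amortized work per step is one ensemble update and at most*

$$\Gamma=\kappa\bigl[(k_0+8)(2p+2)+16\bigr]=O\bigl(\kappa\log^2(2\kappa/\varepsilon)\bigr)\tag{12}$$

*matrix products, with $O(\Gamma)$ matrix additions.*

*For any state variable with filtered spread $\sigma$ at time $t$, let $(a^s,\mu^s)$ be its row in (1) and $(\tilde a,\tilde\mu)$ its computed row. Then*

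$$\mathbb E\Bigl[\,|\tilde a-a^s|^2+\frac{|\tilde\mu-\mu^s|^2}{1+6D_t^2}\ \Big|\ \mathcal F_t\Bigr]\le\varepsilon^2\sigma^2 .\tag{13}$$

*For symmetric square root filters, (13) holds for every run, without the expectation.*

*Proof.* We pass from $X6_t$ to $\Pi_1$ in three steps and then count the work.

*Step 1: changing the weights.* Consider a panel with $b>1$ and $\omega=2^{-k}$. Give weight zero to the steps that (11) omits. Give weight $\gamma(ib-u)$ to each step in its $i$th group.

At most $2(b-1)$ steps are omitted at either end. A discarded panel has at most $3(b-1)$ steps in all. For a retained step, the lag increases by at most $2(b-1)$ and stays in the panel. The taper is monotone and varies by at most $\omega/2$ on the panel, so the changes on retained steps sum to at most $(b-1)\omega$. The total change in the weights is therefore at most $5b\omega$.

All old and new factors are contractions by Lemma 1. By telescoping and (5), the panel contributes an error of at most $6b\sqrt\omega$. Since $b>1$ only for $k\ge k_0+4$, the total error of this step is at most

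$$6\kappa\sum_{k\ge k_0+4}2^{(k-k_0)/4}\,2^{-k/2}\le19\kappa\,2^{-k_0/2}\le\tfrac{19}{40}\varepsilon .$$

*Step 2: merging.* Every group with $b>1$ has $b\omega\le2^{-k_0}$. Replace the product over each such group by $h_J(\theta)$, using the same $\theta$ for all groups, and call the entire product $f(\theta)$.

By (6), $f(1)$ is the result of Step 1, and $f(0)$ is the product of the expressions (11). By Lemmas 1 and 3, $f(\theta)$ is a contraction for $|\theta|\le2^{k_0}/5$. Lemma 2 gives

$$\|f(1)-f(0)\|\le10\cdot2^{-k_0}\le\varepsilon/160 .$$

This bound does not depend on the number of groups.

*Step 3: interpolation.* Lemma 1 applies to the merged factors because $b\omega\le1$. The proof of Proposition 1 therefore applies to (11).

There are $k_0+4$ levels with $b=1$, and four levels with $b=2^i$ for each $i\ge1$. Each panel has two interpolated factors, so the errors of all factors sum to at most

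$$10\kappa\rho^{-p}\Bigl(k_0+4+4\sum_{i\ge1}\rho^{-i}\Bigr)\le10\kappa(k_0+5)\rho^{-p}\le\varepsilon/4 .$$

The factors being approximated are contractions. Their product thus changes by at most $e^{\varepsilon/4}-1\le0.29\,\varepsilon$.

Together, the three steps give $\|\Pi_1-X6_t\|\le\varepsilon$. Both matrices leave $\mathbf 1^T$ fixed, since $\mathbf 1^TX4_j=0$ and $\sum_ie_i(t)=1$. We may therefore subtract the filtered mean from the row, which then has norm $\sigma$ in $H_t$. Inequality (13) follows from $\Lambda_{t+L}\le1+6D_t^2$.

*Work and storage.* A panel is updated once every $b$ steps. An update costs on average at most $2p_b+1$ products, plus one for $\Pi_r$. The total per step is at most

$$\kappa(k_0+4)(2p+2)+4\kappa\sum_{i\ge1}2^{-i}(2p+2i+2)=\Gamma .$$

The sums $V_i$ for all group sizes are formed by pairwise addition, at an average cost of one addition per step. The transforms and their sums in the lag window occupy $O(L)$ matrices. A panel with block length $B$ stores $B$ interpolated suffixes, at most $B$ running prefixes and $O(1)$ other matrices. The block lengths sum to at most $L$. ∎

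The factor $1+6D_t^2$ sets the scale of the mean. By Lemma 1, the exact smoothing increment itself obeys the bound $\sigma(1+6D_t^2)^{1/2}$, in the same mean square sense. If the $d_j$ are bounded and an absolute error $\varepsilon\sigma$ is wanted, it suffices to reduce $\varepsilon$ by a factor of order $\sqrt L$. This replaces $\log(2/\varepsilon)$ by $\log(2L/\varepsilon)$ in the cost.

No reduction by a lag-dependent factor is needed for unbiased innovations. Suppose that, given the past and the forecast, $w_j$ has mean zero and second moment at most $c_0G_j$. The terms $a_jw_j$ are then orthogonal to each other and to $\mu$, so (4) holds with $\Lambda_j\equiv3c_0$. The proofs use $w_j$ only through (4). Hence (13) holds in mean square with $3c_0$ in place of $1+6D_t^2$.

### 4.4 Arbitrary tapers

Lag independence does not require smoothness.

**Theorem 2.** *Assume H. For every nonincreasing taper, (13) can be achieved with one ensemble update and $O(\varepsilon^{-1}\log(2/\varepsilon))$ matrix products per step, amortized. The constant is absolute, and the delay and storage are as in Theorem 1.*

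*Proof.* Let $\kappa=\lceil4/\varepsilon\rceil$. Divide the range $(\omega/2,\omega]$ of each level into $\kappa$ equal parts, and round $\gamma$ up to the top of its part. The resulting taper $\tilde\gamma$ has the same levels, and hence the same norms. It has at most $\kappa$ constant panels per level, and $|\tilde\gamma-\gamma|\le\omega/(2\kappa)$.

For $|\theta|\le\kappa$, the weight $\gamma+\theta(\tilde\gamma-\gamma)$ lies within $\omega/2$ of a point of $(\omega/2,\omega]$. It therefore lies in $\omega\Omega$. By Lemmas 1 and 2, replacing $\gamma$ with $\tilde\gamma$ changes (1) by at most $2/\kappa\le\varepsilon/2$ in operator norm.

Now run MERGE-lag for $\tilde\gamma$ with tolerance $\varepsilon/2$. One node is exact on each panel, so the cost is at most $4\kappa(k_0+8)$ products per step. ∎

## 5. Fixed Interval Smoothing

For fixed-interval smoothing, take $L=R$, or the length of the taper's support if that is smaller. The V1 algorithm can then require $R(R+1)/2$ ensemble updates. FBF does not apply, because $X6_t$ is no longer a fixed matrix times $X6_{t+1}$.

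**Corollary.** *Under the assumptions of Theorem 1, all smoothed ensembles on the interval can be computed to accuracy (13) with $R$ ensemble updates and at most $2R\Gamma$ matrix products. For an arbitrary nonincreasing taper, $O(R\varepsilon^{-1}\log(2/\varepsilon))$ products suffice.*

*Proof.* The zero transforms after step $R$ satisfy H. A retained panel has $bB\le L$. Completing its last block therefore brings its number of updates to at most $R/b+B\le(R+L)/b\le2R/b$. Now sum over panels as in Theorems 1 and 2. ∎

## 6. Comparison of the Smoothing Algorithms

An ensemble update costs $nN^2$ operations and a product of dense transforms costs $N^3$. The table gives the cost per step in excess of filtering, with constant factors omitted in the last two rows.

| Algorithm | Tapers | Cost per step | Result |
|---|---|---|---|
| V1-lag | any | $L\,nN^2$ | exact |
| Direct product (1) | any | $nN^2+LN^3$ | exact |
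| FIFO-lag | $\gamma\equiv1$ | $nN^2+3N^3$ | exact, needs inverses |
| PANEL | $\gamma\equiv1$ | $nN^2+3N^3$ | exact |
| MERGE-lag | those of Lemma 4 | $nN^2+N^3\log^2(2/\varepsilon)$ | (13) |
| MERGE-lag | nonincreasing | $nN^2+N^3\varepsilon^{-1}\log(2/\varepsilon)$ | (13) |

1. **Fixed Lag Smoothing: the cost of tapering is bounded.** At fixed accuracy, the two earlier methods that accept a taper have costs linear in $L$. The cost of MERGE-lag has a bound independent of $L$.

2. **Fixed Interval Smoothing: linear time is recovered.** The bound is uniform in the time scale of the taper, even when that scale is comparable to the interval.

3. **No taper: the inverse is unnecessary.** PANEL matches the cost of FIFO-lag. It rebuilds its products in every block, so a perturbation cannot persist and grow as it does in (7). This special case is an application of known sliding-window methods.

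4. **Short lags: the direct product remains cheaper.** Our constants are conservative. For the exponential taper and $\varepsilon=0.01$, formula (12) gives 2656 products for all $\tau$ and $L$. The single panel of Section 4.2 needs at most 105 when $L=\lfloor5\tau\rfloor$. The gain is for windows that contain many assimilation steps.

## 7. Spatial and Parallel Extensions

In a local ensemble transform filter (Hunt et al., 2007), each local analysis is a symmetric square root update and satisfies H. Theorems 1 and 2 apply to each domain separately. Every domain or variable may thus have its own taper and lag, with the same bound on the work for each.

A spatial weight $\eta\in[0,1]$ applied to an increment is also allowed. If $(Z,w,G,d^2)$ satisfies (2), so does $(\eta Z,\eta w,\eta G,\eta d^2)$.

Serial filters (Anderson, 2001; Whitaker and Hamill, 2002) make $m$ such updates in each step. Treat each update as a separate factor with the lag of its step. A merged group then has $bm$ factors, and the error in Step 1 is multiplied by $m$. Replacing $\kappa$ by $m\kappa$ in the definition of $k_0$ restores the bounds in Steps 1 and 2. Theorem 1 then holds with each unmerged multiplication replaced by $m$ rank-one updates.

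The sweeps for different panels and nodes are independent and can run on separate processors.

## 8. Conclusions

The complexity obtained by Ravela and McLaughlin for untapered smoothing survives localization in time. To any prescribed accuracy, every nonincreasing taper admits fixed-lag smoothing at a cost independent of the lag, and fixed-interval smoothing in linear time. For the usual tapers, the dependence on accuracy is polylogarithmic.

The error bounds compare the algorithm with the tapered ensemble smoother (1). They do not assess that smoother's statistical quality. The work bounds are amortized, and filters that violate H, such as randomly rotated square root filters, are covered only by the exact case of Proposition 1. We do not know whether the factor $\log^2(2/\varepsilon)$ can be reduced to a single logarithm.

## Appendix A: PANEL, the algorithm for one interval of lags

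```
Input: matrices V[1], V[2], ...; lags (l0, l1]; function g; B; p

for t = 0, 1, 2, ... do
  if B divides t then                          %% start a block
    t0 ← t;  c ← t0 + l1
    choose nodes s[i] and Lagrange polynomials e[i] on [t0, t0+B-1]
    Sbar[t'] ← 0 for t0 ≤ t' < t0+B
    for each node i do
      S ← I;  P[i] ← I
      for j = c down to t0+l0+1 do             %% backward sweep
        S ← (I + g(j-s[i]) V[j]) S;  t' ← j-l0-1
        if t' < t0+B then Sbar[t'] ← Sbar[t'] + e[i](t') S
  else
    for each node i do                         %% forward sweep
      P[i] ← P[i] (I + g(t+l1-s[i]) V[t+l1])
  output Sbar[t] * (sum over i of e[i](t) P[i])
```

## Appendix B: MERGE-lag, the fixed lag algorithm

```
Choose the panels r = 1..rmax and group sizes b[r] as in Section 4.3
Pi[rmax+1] ← I

for j = 1 to R+L-1 do
  filter step j; store the analysis and X4[j]  %% X4[j] = 0 for j > R
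  form the dyadic sums of size at most L that end at j
  if j ≥ L then
    t ← j-L
    for each r with b[r] dividing t, in decreasing order, do
      M[r] ← next output of PANEL r, run on the sums of size b[r]
      Pi[r] ← M[r] Pi[r+1]
    output A[t] Pi[1]
```
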